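\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Burau representation in affine type]{A short proof of the unfaithfulness of the Burau representation in affine type $A_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof, by hand, of Bapat and Queffelec's theorem that the Burau representation of the Artin--Tits group of type $\tilde{A}_3$ is unfaithful. Two braids of length three generate a subgroup that surjects onto $\SL_2(\Z)$, while their Burau matrices are simultaneously triangular. The same idea proves unfaithfulness in type $\tilde{D}_4$.
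\end{abstract}

\maketitle

\section{Introduction}

Whether a braid is determined by its Burau matrix~\cite{Burau} depends on the number of strands. The answer is yes for three strands~\cite{MagnusPeluso}, and no for five or more, by the successive work of Moody, Long--Paton and Bigelow~\cite{Moody,LongPaton,Bigelow}. For four strands, a positive answer has been announced by Bharathram, Birman and Brendle~\cite{BBB}.

Bapat and Queffelec~\cite{BQ} took up the same question for other Artin--Tits groups, and showed that the answer is no in affine type $\tilde{A}_3$. Their kernel element came out of a large computer search. It is the commutator of two conjugates of generators, with conjugating words of lengths $13$ and $16$. They check that it acts trivially by computing a pairing, and that it is a non-trivial braid by computing a space of morphisms in the Khovanov--Seidel category; they also draw the corresponding curves. We know of no other proof.

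In Theorem~\ref{thm:main}, we reprove this result with no search, no category and no curves. We show that the subgroup generated by $\sigma_1\sigma_2\sigma_1^{-1}$ and $\sigma_3\sigma_4\sigma_3^{-1}$ is not solvable, but has solvable image. In Proposition~\ref{prop:explicit}, we extract an explicit element of the kernel. In Theorem~\ref{thm:D4tilde}, we apply the same idea to type $\tilde{D}_4$, one of the cases left open in~\cite{BQ}. That paper also contains a separate result, on the finite type $D_4$ over certain finite rings, which we do not reprove.

\section{The Burau representation in simply-laced type}

We follow the conventions of~\cite[Section 2]{BQ}; representations of this kind go back to Squier~\cite{Squier88}. Let $\Gamma$ be a finite simple graph. The Artin--Tits group $\B(\Gamma)$ has one generator $\sigma_i$ for each vertex, with the relation $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ when $i$ and $j$ are adjacent, and $\sigma_i\sigma_j=\sigma_j\sigma_i$ when they are not. We write $[g,h]=ghg^{-1}h^{-1}$.

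Let $K=\C(q)$, with the involution $\overline{f(q)}=f(q^{-1})$, and let $V$ be the $K$-vector space with a basis $(\alpha_i)$ indexed by the vertices. It carries the pairing given by
\[
  \langle\alpha_i,\alpha_j\rangle=
  \begin{cases}
    1+q^2 & \text{if } i=j,\\
    q & \text{if $i$ and $j$ are adjacent},\\
    0 & \text{otherwise},
  \end{cases}
\]
and extended by the rule $\langle fu,gv\rangle=\overline{f}g\,\langle u,v\rangle$ for $f,g\in K$. For $a\in V$, let $T_a$ be the linear map
\[
  T_a(v)=v-\langle a,v\rangle\,a.
\]

\begin{definition}
  The \emph{Burau representation} $\rho\colon\B(\Gamma)\to\GL(V)$ sends $\sigma_i$ to $T_{\alpha_i}$. We abbreviate $\rho(g)v$ to $gv$, and call the vectors $g\alpha_i$ \emph{roots}.
\end{definition}

All Burau matrices have entries in $\Z[q,q^{-1}]$, so the kernel is the same over this ring as over $K$.

As for classical braids~\cite{Squier84}, the pairing is invariant. Indeed, one reads off from the basis that
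\begin{equation}\label{eq:symmetry}
  \langle v,u\rangle=q^2\,\overline{\langle u,v\rangle},
\end{equation}
and therefore
\[
  \langle\sigma_iu,\sigma_iv\rangle-\langle u,v\rangle
  =\overline{\langle\alpha_i,u\rangle}\,\langle\alpha_i,v\rangle\,\bigl(-q^2-1+(1+q^2)\bigr)=0.
\]
It follows that every root $a=g\alpha_i$ satisfies
\begin{equation}\label{eq:roots}
  \langle a,a\rangle=1+q^2 \qquad\text{and}\qquad \rho(g\sigma_ig^{-1})=T_a.
\end{equation}

\section{Proof strategy}

The criteria used in~\cite{BQ}, which are modelled on Bigelow's~\cite{Bigelow}, ask for roots $a$ and $b$ such that $T_a$ and $T_b$ commute, satisfy the braid relation, or coincide, although the corresponding braids do not. Such roots are hard to find. We only ask that $T_a$ and $T_b$ generate a solvable group, and the following lemma gives a way to arrange this.

\begin{lemma}\label{lem:triangular}
  Let $a$ and $b$ be roots with $\langle a,b\rangle=-(1+q^2)$. Set $L=K(a+b)$ and $W=Ka+Kb$. Then $T_a$ and $T_b$ preserve $L$ and $W$, and both act on
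  \[
    L,\qquad W/L,\qquad V/W
  \]
  by the scalars $1$, $-q^2$ and $1$ respectively. In particular, they generate a solvable group.
\end{lemma}

\begin{proof}
  By~\eqref{eq:symmetry}, we also have $\langle b,a\rangle=-(1+q^2)$. Hence $\langle a,a+b\rangle=\langle b,a+b\rangle=0$, and both maps fix $a+b$. The images of $T_a-1$ and $T_b-1$ lie in $W$, so both maps preserve $W$ and act trivially on $V/W$. The quotient $W/L$ is spanned by either one of $a$ and $b$, and we have $T_a(a)=-q^2a$ and $T_b(b)=-q^2b$. Thus, in a basis adapted to $L\subset W\subset V$, the two maps belong to the solvable group of invertible upper triangular matrices.
\end{proof}

\begin{remark}
  Both ingredients have precedents in type $A$, when the parameter is specialised to a complex number. Morier-Genoud, Ovsienko and Veselov~\cite{MOV} use subgroups with solvable image to detect unfaithful specialisations for three strands. Venkataramana~\cite{Venkataramana} uses subspaces on which the pairing degenerates, at roots of unity, to produce unipotent subgroups of the image. Our observation is that in affine type the pairing can degenerate on the span of two roots with $q$ left generic.
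\end{remark}

\section{The case of affine $A_3$}

The graph $\tilde{A}_3$ is a square, whose vertices we label $1,2,3,4$ in cyclic order. Throughout this section, we set
\[
  x=\sigma_1\sigma_2\sigma_1^{-1},\qquad y=\sigma_3\sigma_4\sigma_3^{-1}.
\]

\begin{theorem}[{Bapat--Queffelec~\cite[Theorem 4.1]{BQ}}]\label{thm:main}
  The Burau representation of $\B(\tilde{A}_3)$ has non-trivial kernel.
\end{theorem}

\begin{proof}
  Let $H$ be the subgroup generated by $x$ and $y$. It is enough to show that $\rho(H)$ is solvable and that $H$ is not.

  By~\eqref{eq:roots}, we have $\rho(x)=T_a$ and $\rho(y)=T_b$ for the roots
  \[
    a=\sigma_1\alpha_2=\alpha_2-q\alpha_1,\qquad b=\sigma_3\alpha_4=\alpha_4-q\alpha_3.
  \]
  Since $\langle\alpha_1,\alpha_3\rangle=\langle\alpha_2,\alpha_4\rangle=0$, we get
  \[
    \langle a,b\rangle=-q\,\langle\alpha_2,\alpha_3\rangle-q^{-1}\langle\alpha_1,\alpha_4\rangle=-q^2-1.
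  \]
  So $\rho(H)$ is solvable by Lemma~\ref{lem:triangular}.

  Now consider the standard generators of $\SL_2(\Z)$,
  \[
    X=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad Y=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
  \]
  They satisfy $XYX=YXY$, so we may set $C=XYX^{-1}=Y^{-1}XY$. The pairs $(X,C)$ and $(C,Y)$ are conjugate to $(X,Y)$, so they also satisfy the braid relation. The only relations of $\B(\tilde{A}_3)$ that involve $\sigma_1$ or $\sigma_3$ are therefore respected if we send both of these generators to $C$, and $\sigma_2,\sigma_4$ to $X,Y$.
\end{proof}
\end{document}
```

The draft above breaks at its last step: sending σ₂, σ₄ to X, Y violates the relation σ₂σ₄ = σ₄σ₂, so it does not define a homomorphism. Please disregard it. The complete paper follows, with that step replaced by a sign-twisted representation.

```latex
\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
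\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Burau representation in affine type]{A short proof of the unfaithfulness of the Burau representation in affine type $A_3$}

\begin{document}

\begin{abstract}
  We give a short proof, by hand, of Bapat and Queffelec's theorem that the Burau representation of the Artin--Tits group of type $\tilde{A}_3$ is unfaithful. Two braids of length three generate a free group of rank two, while their Burau matrices are simultaneously triangular. The same idea proves unfaithfulness in type $\tilde{D}_4$.
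\end{abstract}

\maketitle

\section{Introduction}

Whether a braid is determined by its Burau matrix~\cite{Burau} depends on the number of strands. The answer is yes for three strands~\cite{MagnusPeluso}, and no for five or more, by the successive work of Moody, Long--Paton and Bigelow~\cite{Moody,LongPaton,Bigelow}. For four strands, a positive answer has been announced by Bharathram, Birman and Brendle~\cite{BBB}.

Bapat and Queffelec~\cite{BQ} took up the same question for other Artin--Tits groups, and showed that the answer is no in affine type $\tilde{A}_3$. Their kernel element came out of a large computer search. It is the commutator of two conjugates of generators, with conjugating words of lengths $13$ and $16$. They check that it acts trivially by computing a pairing, and that it is a non-trivial braid by computing a space of morphisms in the Khovanov--Seidel category; they also draw the corresponding curves. We know of no other proof.

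In Theorem~\ref{thm:main}, we reprove this result with no search, no category and no curves. We show that $\sigma_1\sigma_2\sigma_1^{-1}$ and $\sigma_3\sigma_4\sigma_3^{-1}$ generate a free group of rank two whose image is solvable. In Proposition~\ref{prop:explicit}, we extract an explicit element of the kernel. In Theorem~\ref{thm:D4tilde}, we apply the same idea to type $\tilde{D}_4$, one of the cases left open in~\cite{BQ}. That paper also contains a separate result, on the finite type $D_4$ over certain finite rings, which we do not reprove.

\section{The Burau representation in simply-laced type}

We follow the conventions of~\cite[Section 2]{BQ}; representations of this kind appear in the work of Squier~\cite{Squier88}. Let $\Gamma$ be a finite simple graph. The Artin--Tits group $\B(\Gamma)$ has one generator $\sigma_i$ for each vertex, with the relation $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ when $i$ and $j$ are adjacent, and $\sigma_i\sigma_j=\sigma_j\sigma_i$ when they are not. We write $[g,h]=ghg^{-1}h^{-1}$.

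Let $K=\C(q)$, with the involution $\overline{f(q)}=f(q^{-1})$, and let $V$ be the $K$-vector space with a basis $(\alpha_i)$ indexed by the vertices. It carries the pairing given by
\[
  \langle\alpha_i,\alpha_j\rangle=
  \begin{cases}
    1+q^2 & \text{if } i=j,\\
    q & \text{if $i$ and $j$ are adjacent},\\
    0 & \text{otherwise},
  \end{cases}
\]
and extended by the rule $\langle fu,gv\rangle=\overline{f}g\,\langle u,v\rangle$ for $f,g\in K$. For $a\in V$, let $T_a$ be the linear map
\[
  T_a(v)=v-\langle a,v\rangle\,a.
\]

\begin{definition}
  The \emph{Burau representation} $\rho\colon\B(\Gamma)\to\GL(V)$ sends $\sigma_i$ to $T_{\alpha_i}$. We abbreviate $\rho(g)v$ to $gv$, and call the vectors $g\alpha_i$ \emph{roots}.
\end{definition}

All Burau matrices have entries in $\Z[q,q^{-1}]$, so the kernel is the same over this ring as over $K$.

As for classical braids~\cite{Squier84}, the pairing is invariant. Indeed, one reads off from the basis that
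\begin{equation}\label{eq:symmetry}
  \langle v,u\rangle=q^2\,\overline{\langle u,v\rangle},
\end{equation}
and therefore
\[
  \langle\sigma_iu,\sigma_iv\rangle-\langle u,v\rangle
  =\overline{\langle\alpha_i,u\rangle}\,\langle\alpha_i,v\rangle\,\bigl(-q^2-1+(1+q^2)\bigr)=0.
\]
It follows that every root $a=g\alpha_i$ satisfies
\begin{equation}\label{eq:roots}
  \langle a,a\rangle=1+q^2 \qquad\text{and}\qquad \rho(g\sigma_ig^{-1})=T_a.
\end{equation}

\section{Proof strategy}

\subsection{Solvable images}

The criteria used in~\cite{BQ}, which are modelled on Bigelow's~\cite{Bigelow}, ask for roots $a$ and $b$ such that $T_a$ and $T_b$ commute, satisfy the braid relation, or coincide, although the corresponding braids do not. Such roots are hard to find. We only ask that $T_a$ and $T_b$ generate a solvable group, and the following lemma gives a way to arrange this.

\begin{lemma}\label{lem:triangular}
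  Let $a$ and $b$ be roots with $\langle a,b\rangle=-(1+q^2)$. Set $L=K(a+b)$ and $W=Ka+Kb$. Then $T_a$ and $T_b$ preserve $L$ and $W$, and both act on
  \[
    L,\qquad W/L,\qquad V/W
  \]
  by the scalars $1$, $-q^2$ and $1$ respectively. In particular, they generate a solvable group.
\end{lemma}

\begin{proof}
  By~\eqref{eq:symmetry}, we also have $\langle b,a\rangle=-(1+q^2)$. Hence $\langle a,a+b\rangle=\langle b,a+b\rangle=0$, and both maps fix $a+b$. The images of $T_a-1$ and $T_b-1$ lie in $W$, so both maps preserve $W$ and act trivially on $V/W$. The quotient $W/L$ is spanned by either one of $a$ and $b$, and we have $T_a(a)=-q^2a$ and $T_b(b)=-q^2b$. Thus, in a basis adapted to $L\subset W\subset V$, the two maps belong to the solvable group of invertible upper triangular matrices.
\end{proof}

\begin{remark}
  This approach has precedents in type $A$, when the parameter is specialised to a complex number. Morier-Genoud, Ovsienko and Veselov~\cite{MOV} use subgroups with solvable image to detect unfaithful specialisations for three strands. Venkataramana~\cite{Venkataramana} uses subspaces on which the pairing degenerates, at roots of unity, to produce unipotent subgroups of the image. Our observation is that in affine type the pairing can degenerate on the span of two roots with $q$ left generic.
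\end{remark}

\subsection{Transvections}\label{subsec:transvections}

To tell braids apart, we use the classical action by transvections, familiar from Dehn twists acting on homology. Let $\omega$ be an alternating bilinear form on $\Z^n$. For $u\in\Z^n$, the map
\[
  t_u(w)=w+\omega(u,w)\,u
\]
is an automorphism that preserves $\omega$. We have $t_{-u}=t_u$, and $gt_ug^{-1}=t_{g(u)}$ for any automorphism $g$ preserving $\omega$. This has two consequences.
\begin{itemize}
\item If $\omega(u,v)=0$, then $t_u(v)=v$, so $t_u$ and $t_v$ commute.
\item If $\omega(u,v)=\varepsilon=\pm1$, then $t_ut_v(u)=t_u(u-\varepsilon v)=-\varepsilon v$, so $t_ut_vt_u=t_vt_ut_v$.
\end{itemize}

\section{The case of affine $A_3$}

The graph $\tilde{A}_3$ is a square, whose vertices we label $1,2,3,4$ in cyclic order. Throughout this section, we set
\[
  x=\sigma_1\sigma_2\sigma_1^{-1},\qquad y=\sigma_3\sigma_4\sigma_3^{-1}.
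\]

\begin{theorem}[{Bapat--Queffelec~\cite[Theorem 4.1]{BQ}}]\label{thm:main}
  The Burau representation of $\B(\tilde{A}_3)$ has non-trivial kernel.
\end{theorem}

\begin{proof}
  Let $H$ be the subgroup generated by $x$ and $y$. We show that $\rho(H)$ is solvable and that $H$ is free on $x$ and $y$. This suffices, as a free group of rank two is not solvable.

  By~\eqref{eq:roots}, we have $\rho(x)=T_a$ and $\rho(y)=T_b$ for the roots
  \[
    a=\sigma_1\alpha_2=\alpha_2-q\alpha_1,\qquad b=\sigma_3\alpha_4=\alpha_4-q\alpha_3.
  \]
  Since $\langle\alpha_1,\alpha_3\rangle=\langle\alpha_2,\alpha_4\rangle=0$, we get
  \[
    \langle a,b\rangle=-q\,\langle\alpha_2,\alpha_3\rangle-q^{-1}\langle\alpha_1,\alpha_4\rangle=-q^2-1.
  \]
  So $\rho(H)$ is solvable by Lemma~\ref{lem:triangular}.

  Now give $\Z^4$ the alternating form defined by
  \[
    \omega(e_1,e_2)=\omega(e_2,e_3)=\omega(e_3,e_4)=\omega(e_1,e_4)=1,\qquad
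    \omega(e_1,e_3)=\omega(e_2,e_4)=0.
  \]
  By Section~\ref{subsec:transvections}, the assignment $\sigma_i\mapsto t_{e_i}$ respects the four braid relations and the two commutation relations, so it defines an action of $\B(\tilde{A}_3)$. The braids $x$ and $y$ act as $t_u$ and $t_v$, where
  \[
    u=t_{e_1}(e_2)=e_1+e_2,\qquad v=t_{e_3}(e_4)=e_3+e_4.
  \]
  We have $\omega(u,v)=\omega(e_1,e_4)+\omega(e_2,e_3)=2$. Hence $x$ and $y$ preserve $\Z u\oplus\Z v$, and act on it by
  \[
    \begin{pmatrix}1&2\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\-2&1\end{pmatrix}.
  \]
  These matrices freely generate a free group~\cite{Sanov}. This is the textbook example of ping-pong~\cite[Section II.B]{delaHarpe}: non-zero powers of the first send $\{(m,n):|m|<|n|\}$ into $\{(m,n):|m|>|n|\}$, and non-zero powers of the second do the reverse. So $H$ is free on $x$ and $y$.
\end{proof}

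The same two computations give an explicit element of the kernel.

\begin{proposition}\label{prop:explicit}
  The braid $\bigl[y,[xy^{-1},x^{-1}y]\bigr]$ is non-trivial and lies in the kernel of $\rho$.
\end{proposition}

\begin{proof}
  Put $z=[xy^{-1},x^{-1}y]=xy^{-1}x^{-1}y^2x^{-1}y^{-1}x$. This word is reduced, and it begins and ends with $x$. So $yz\neq zy$ in the free group $H$.

  Write $\rho(xy^{-1})=1+M$ and $\rho(x^{-1}y)=1+N$. By Lemma~\ref{lem:triangular}, each of $M$ and $N$ sends $V$ into $W$, $W$ into $L$, and $L$ to zero. Any product of three of them vanishes, so $\rho(z)=1+E$ with $E=MN-NM$. As $E(V)\subset L$, we have $T_bE=E$. As $E(W)=0$, we have $ET_b=E$. Thus $\rho(z)$ commutes with $\rho(y)=T_b$.
\end{proof}

\begin{remark}
  At $q=-1$, the vector $a+b$ becomes the imaginary root $\alpha_1+\alpha_2+\alpha_3+\alpha_4$, which is fixed by the whole affine Weyl group. The braids $x$ and $y$ are chosen so that a deformation of this vector is still fixed by both of them.
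\end{remark}

\section{The case of affine $D_4$}

The graph $\tilde{D}_4$ is a star, with centre $0$ and leaves $1,2,3,4$. Its imaginary root can be deformed in the same way.

\begin{theorem}\label{thm:D4tilde}
  The Burau representation of $\B(\tilde{D}_4)$ has non-trivial kernel.
\end{theorem}

\begin{proof}
  Let $H$ be the subgroup generated by $(\sigma_1\sigma_2)\sigma_0(\sigma_1\sigma_2)^{-1}$ and $(\sigma_3\sigma_4)\sigma_0(\sigma_3\sigma_4)^{-1}$. These braids act as $T_a$ and $T_b$, where
  \[
    a=\alpha_0-q\alpha_1-q\alpha_2,\qquad b=\alpha_0-q\alpha_3-q\alpha_4.
  \]
  We have $\langle a,b\rangle=(1+q^2)-2q^2-2=-(1+q^2)$, so $\rho(H)$ is solvable by Lemma~\ref{lem:triangular}. It remains to see that $H$ is not.

  Let $\varphi$ be the endomorphism of $\B(\tilde{D}_4)$ that fixes $\sigma_0,\sigma_1,\sigma_3$, and sends $\sigma_2$ to $\sigma_1$ and $\sigma_4$ to $\sigma_3$. It is well defined, because the images of the four leaf generators commute with each other and satisfy the braid relation with $\sigma_0$. Under $\rho\circ\varphi$, the generators of $H$ act as $T_{a'}$ and $T_{b'}$, where
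  \[
    a'=\sigma_1^2\alpha_0=\alpha_0+(q^3-q)\alpha_1,\qquad b'=\sigma_3^2\alpha_0=\alpha_0+(q^3-q)\alpha_3.
  \]
  This time,
  \[
    \langle a',b'\rangle=\langle b',a'\rangle=(1+q^2)+(q^4-q^2)+(q^{-2}-1)=q^4+q^{-2}.
  \]
  Restrict to the invariant plane with basis $(a',b')$, and specialise $q^2$ to $2$. We obtain a homomorphism $H\to\GL_2(\mathbb{R})$ sending the generators to
  \[
    \begin{pmatrix}-2&-9/2\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\-9/2&-2\end{pmatrix}.
  \]
  Both matrices have eigenvalues $-2$ and $1$, so each has an attracting and a repelling fixed point on the projective line. These are $[1:0]$ and $[3:-2]$ for the first matrix, and $[0:1]$ and $[-2:3]$ for the second. The four points are distinct. By ping-pong on disjoint neighbourhoods of them, sufficiently high powers of the two matrices generate a free group of rank two. So $H$ is not solvable.
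\end{proof}

\begin{remark}
  The construction does not reach $D_4$, $\tilde{A}_2$ or the larger complete graphs, for which the pairing is positive definite at $q=1$. Indeed, the vector $a+b$ of Lemma~\ref{lem:triangular} is isotropic. If it were non-zero, then dividing it by the largest possible power of $q-1$ and setting $q=1$ would give a non-zero isotropic vector with integer coordinates. For these graphs, the hypothesis of the lemma therefore forces $b=-a$.
\end{remark}

\begin{thebibliography}{MOV23}

\bibitem[BQ26]{BQ}
A.~Bapat and H.~Queffelec, \emph{Some remarks about the faithfulness of the Burau representation of Artin--Tits groups}, Groups Geom. Dyn. (2026), DOI 10.4171/GGD/973. Numbering as in arXiv:2409.00144.

\bibitem[BBB26]{BBB}
V.~Bharathram, J.~S. Birman and T.~E. Brendle, \emph{The Burau representation of the braid group is faithful for $n=4$}, preprint (2026), arXiv:2607.05283.

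\bibitem[Big99]{Bigelow}
S.~Bigelow, \emph{The Burau representation is not faithful for $n=5$}, Geom. Topol. \textbf{3} (1999), 397--404.

\bibitem[Bur36]{Burau}
W.~Burau, \emph{\"Uber Zopfgruppen und gleichsinnig verdrillte Verkettungen}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1936), 179--186.

\bibitem[dlH00]{delaHarpe}
P.~de~la Harpe, \emph{Topics in geometric group theory}, University of Chicago Press, 2000.

\bibitem[LP93]{LongPaton}
D.~D. Long and M.~Paton, \emph{The Burau representation is not faithful for $n\geq 6$}, Topology \textbf{32} (1993), 439--447.

\bibitem[MP69]{MagnusPeluso}
W.~Magnus and A.~Peluso, \emph{On a theorem of V.~I. Arnol'd}, Comm. Pure Appl. Math. \textbf{22} (1969), 683--692.

\bibitem[Moo91]{Moody}
J.~A. Moody, \emph{The Burau representation of the braid group $B_n$ is unfaithful for large $n$}, Bull. Amer. Math. Soc. \textbf{25} (1991), 379--384.

\bibitem[MOV23]{MOV}
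S.~Morier-Genoud, V.~Ovsienko and A.~Veselov, \emph{Burau representation of braid groups and $q$-rationals}, arXiv:2309.04240 (2023).

\bibitem[San47]{Sanov}
I.~N. Sanov, \emph{A property of a representation of a free group}, Dokl. Akad. Nauk SSSR \textbf{57} (1947), 657--659.

\bibitem[Squ84]{Squier84}
C.~C. Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. \textbf{90} (1984), 199--202.

\bibitem[Squ88]{Squier88}
C.~C. Squier, \emph{Matrix representations of Artin groups}, Proc. Amer. Math. Soc. \textbf{103} (1988), 49--53.

\bibitem[Ven14]{Venkataramana}
T.~N. Venkataramana, \emph{Image of the Burau representation at $d$-th roots of unity}, Ann. of Math. \textbf{179} (2014), 1041--1083.

\end{thebibliography}

\end{document}
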